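\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.45cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem (Corollary \ref{heckecor})}
\newtheorem*{thmB}{Theorem (Corollary \ref{approxcor})}
\newtheorem*{thmC}{Theorem (Theorem \ref{socle})}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ol}[1]{\overline{#1}}
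\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Supersingular Representations of U(2,1)]{Hecke Modules and Continuum Many Supersingular Representations of U(2,1)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be any nonarchimedean local field, with residue field $\FF_q$ of characteristic $p$, and let $G$ be the unramified group $\mathrm{U}(2,1)(E/F)$. We show that every nonzero finite-dimensional supersingular module for the pro-$p$-Iwahori-Hecke algebra on which the center of $G$ acts by a character occurs in exactly $2^{\aleph_0}$ irreducible admissible supersingular $\Fpb$-representations of $G$. If the module is simple, then $2^{\aleph_0}$ of these are defined over $\FF_{q^2}$. Kozio\l\ and Xu had constructed such a representation for each simple module when $q=p$ is odd. Their representations have irreducible socle for a hyperspecial subgroup. We show that, for odd $p$, this part of their theorem is false over every proper unramified extension of $\Qp$.
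\end{abstract}

\maketitle

\section{Introduction}

This article concerns the supersingular representations in the mod-$p$ representation theory of $p$-adic reductive groups. They are the building blocks of all irreducible admissible representations, and they are understood only for $\GL_2(\Qp)$ and its close relatives. We consider the unitary group $G=\mathrm{U}(2,1)(E/F)$, where $E/F$ is an unramified quadratic extension and $F$ has residue field $\FF_q$ of characteristic $p$. Let $K$ and $K'$ be the standard maximal compact subgroups, with $K$ hyperspecial, and let $I(1)$ be the pro-$p$-Sylow subgroup of $I=K\cap K'$.

The invariants $\pi^{I(1)}$ of a smooth representation $\pi$ form a module over the pro-$p$-Iwahori-Hecke algebra. For odd $p$, Kozio\l\ and Xu classified the simple modules. Adapting the diagrams of Pa\v{s}k\={u}nas (\cite{Pas04}), they then proved the following (\cite{KX15}, Corollary 7.6). If $q=p$, every simple supersingular module $M$ is contained in the invariants of an irreducible admissible supersingular representation with irreducible $K$-socle, and distinct modules give distinct representations.

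For $F$ of characteristic $0$, Herzig, Kozio\l\ and Vign\'eras later obtained an irreducible admissible supersingular representation from a simple supersingular module with no condition on $q$, for simply connected groups of rank one (\cite{HKV20}, Section 5). They use the fact that quotients of admissible representations are admissible, which is not available in characteristic $p$. Neither construction shows that one module leads to more than one representation, although Xu expected infinitely many supersingular representations to contain a given weight (\cite{Xu18}, Remark 1.2). For $\GL_2(F)$, infinite families were constructed in \cite{BP12}, \cite{Sc21} and \cite{Sh22}.

Our first result determines which finite-dimensional modules occur and how often. It has no hypothesis on $p$, on $q$, or on the characteristic of $F$.

\begin{thmA}
Let $k$ be a field with $\FF_{q^2}\subset k\subset\Fpb$, and let $M$ be a nonzero finite-dimensional supersingular Hecke module over $k$ with a central character. Then there are $2^{\aleph_0}$ absolutely irreducible admissible supersingular $k$-representations $\pi$ of $G$, pairwise nonisomorphic over $\Fpb$, such that $\pi^{I(1)}$ contains $M$.
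\end{thmA}

Both conditions on $M$ are necessary, and $G$ has at most $2^{\aleph_0}$ irreducible smooth $\Fpb$-representations in all. The simple supersingular modules are finite in number and are defined over $\FF_{q^2}$. In particular, we may assign distinct representations to distinct simple modules, as in \cite{KX15}.

The same proof allows us to prescribe an arbitrary finite part of a representation.

\begin{thmB}
Let $V\neq0$ be an admissible $k$-representation of $G$ with a central character. Assume that $V^{I(1)}$ is supersingular and generates $V$. Then every finite-dimensional subdiagram of $V$ embeds in $2^{\aleph_0}$ absolutely irreducible admissible supersingular representations.
\end{thmB}

For example, $V$ may be any finite direct sum of irreducible admissible supersingular $\Fpb$-representations with the same central character.

We now describe the method. As in \cite{Pas04} and \cite{KX15}, we glue injective representations of $K$ and $K'$ along $I$. We replace the purity condition of \cite{KX15} by a Baire category argument on the space of all gluings, which rests on two facts. First, the subrepresentation generated by an invariant vector satisfies new relations arbitrarily far out in the Bruhat-Tits tree (Section \ref{relations}). A small change of the gluing turns such a relation into an expression for a vector of the socle, in a weight that we cannot choose. Second, we can arrange in advance that the copies of any one weight generate $M$ (Section \ref{linking}).

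The first fact is an analog of the theorems of Hu, Schraen and Wu on finite presentation for $\GL_2(F)$ (\cite{Hu12}, \cite{Sch15}, \cite{Wu21}), and we borrow from their work the use of the submodule attached to a half-tree. Varying the gluing to obtain families goes back to \cite{BP12}. Explicit relations between neighboring weights of $\GL_2(F)$, similar to the one in Section \ref{linking}, are used in \cite{LS26}.

We next ask whether the irreducibility of the $K$-socle can also be kept when $q\neq p$. Section 8.1 of \cite{KX15} shows that the method of pure diagrams breaks down for $q=p^2$. We show that the conclusion itself can be false.

\begin{thmC}
Assume that $p$ is odd and that $F$ is a proper unramified extension of $\Qp$. If the $K$-socle of a smooth $\Fpb$-representation $\pi$ of $G$ is the Steinberg weight, then $\pi^{I(1)}$ is not supersingular.
\end{thmC}

Thus, among unramified extensions of $\Qp$ with $p$ odd, the full statement of \cite{KX15}, Corollary 7.6, holds exactly when $q=p$. We do not decide the socle question for the other fields with $q\neq p$. The main theorem of the March 2018 version of \cite{Xu18} asserts, for all $F$ with $p$ odd, that $\dim\pi^{I(1)}\geq2$ for every supersingular $\pi$ containing the Steinberg weight. For $q=p$ this conflicts with the representation of \cite{KX15} having Steinberg socle, and we make no use of it.

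\medskip
\noindent\textbf{Remark on Terminology.} A central character always means a character of the center of $G$, also in the case of Hecke modules. An absolutely irreducible admissible representation is called supersingular if its extension to $\Fpb$ is supersingular, or equivalently supercuspidal.

\section{Notation}

\subsection{General Notation}
Let $\oo_E$ be the ring of integers of $E$, let $\varpi$ be a uniformizer of $F$, and put $\pp=\varpi\oo_E$ and $q=p^f$. We write $x\mapsto\ol{x}$ for the conjugation of $E/F$ and $[\,\cdot\,]$ for the Teichm\"uller lift. The trace $\oo_E\to\oo_F$ is surjective, and we fix a unit $\delta\in\oo_E^\times$ of trace zero. We fix a field $k$ with $\oo_E/\pp=\FF_{q^2}\subset k\subset\Fpb$. All representations are smooth and have coefficients in $k$. We often use that a nonzero representation of a pro-$p$ group has nonzero invariants, and that $\dim V\leq|\Delta|\dim V^\Delta$ for a finite $p$-group $\Delta$.

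Let $s$ be the antidiagonal $3\times3$ matrix with entries $1$, and let $G=\{g\in\GL_3(E):\ol{g}^\top sg=s\}$. We put $K=G\cap\GL_3(\oo_E)$, we let $K_r$ be its principal congruence subgroups, and we put
$$K'=G\cap\begin{pmatrix}\oo_E&\oo_E&\pp^{-1}\\ \pp&\oo_E&\oo_E\\ \pp&\pp&\oo_E\end{pmatrix},\qquad K_1'=G\cap\begin{pmatrix}1+\pp&\oo_E&\oo_E\\ \pp&1+\pp&\oo_E\\ \pp^2&\pp&1+\pp\end{pmatrix}.$$
We have $[K:I]=q^3+1$ and $[K':I]=q+1$. The action on the Bruhat-Tits tree shows that $G$ is the amalgam $K*_IK'$ (\cite{Se80}, I.4.1). Hence an action of $G$ is the same as a pair of actions of $K$ and $K'$ which agree on $I$.

The upper and lower unipotent subgroups $U$ and $U^-$ consist of the matrices
$$u(x,y)=\begin{pmatrix}1&x&y\\0&1&-\ol{x}\\0&0&1\end{pmatrix},\qquad u^-(x,y)=\begin{pmatrix}1&0&0\\x&1&0\\y&-\ol{x}&1\end{pmatrix},\qquad x\ol{x}+y+\ol{y}=0.$$
Let $t=\diag(\varpi,1,\varpi^{-1})$ and $s'=st\in K'$. Let $n_s=s\diag(\delta,1,-\delta^{-1})$ and $n_{s'}=n_st$.

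\subsection{Characters}
Let $H$ be the group of matrices $h=\diag(b,c,\ol{b}^{-1})$ with $b^{q^2-1}=c^{q+1}=1$, so that $I=H\ltimes I(1)$. For a character $\chi$ of $H$, or equivalently of $I$, put $\chi^s(h)=\chi(shs)$. As in \cite{KX15}, we say that $\chi$ is \emph{of trivial type} if it factors through the determinant, \emph{hybrid} if $\chi=\chi^s$ but $\chi$ is not of trivial type, and \emph{regular} if $\chi\neq\chi^s$.

The center $Z$ of $G$ lies in $I$. We fix a character $\omega:Z\to k^\times$. Until Section \ref{remarks}, all representations of $G$, $K$, $K'$ and $I$ and all Hecke modules have central character $\omega$, and injectivity refers to the categories of such representations. The character $a(h)=b/c$ of $H$ has kernel $Z\cap H$. Therefore \emph{the characters of $H$ with central character $\omega$ form a single coset of the cyclic group generated by $a$}.

For $J\in\{K,K'\}$ we write $\ind_I^JA=k[J]\otimes_{k[I]}A$. Since $[J:I]$ is prime to $p$, a representation of $J$ which is injective over $I$ is injective over $J$.

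\section{Hecke Modules and Weights}

This section collects known results. On the $I(1)$-invariants of a representation of $K$, respectively $K'$, define
$$\T v=\sum_{u\in I(1)/K_1}un_s^{-1}v,\qquad \T'v=\sum_{u\in I(1)/K_1'}un_{s'}^{-1}v.$$
Together with $H$, these operators generate the pro-$p$-Iwahori-Hecke algebra. In any Hecke module $M=\bigoplus_\chi M_\chi$ they map $M_\chi$ to $M_{\chi^s}$. On $M_\chi$ we have
$$\T^2=\begin{cases}-\T&\text{if $\chi$ is of trivial type,}\\0&\text{otherwise,}\end{cases}\qquad \T'^2=\begin{cases}-\T'&\text{if $\chi=\chi^s$,}\\0&\text{otherwise.}\end{cases}$$
See \cite{KX15}, Theorem 3.7. The computation given there applies \cite{CL76}, Proposition 3.18, and works for $p=2$ with $\delta$ in place of $\sqrt\epsilon$.

We write $(\chi;\tau,\tau')$ for the one-dimensional module on which $H$, $\T$ and $\T'$ act by $\chi$, $\tau$ and $\tau'$, where $\tau,\tau'\in\{0,-1\}$. It is \emph{supersingular} unless $\chi$ is of trivial type and $\tau=\tau'$. These are all the simple supersingular modules (\cite{KX15}, Corollary 4.4; \cite{Vig17} for all $p$). A finite-dimensional module is \emph{supersingular} if all its composition factors are. An irreducible admissible $\Fpb$-representation $\pi$ is supersingular if and only if $\pi^{I(1)}$ is (\cite{OV18}, Theorem 5.3).

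A \emph{weight} is an irreducible representation of $K$ or of $K'$. We need the following facts (\cite{CL76}, Section 7; \cite{KX15}, Section 5).
\begin{enumerate}[(W1)]
\item A weight is absolutely irreducible, and its $I(1)$-invariants form a line. The weights of $K$ are classified by the pairs $(\chi,\tau)$ allowed by the relations above, which give the action of $H$ and $\T$ on this line. We denote them by $\rho_{\chi,\tau}$, and call $\chi$ the character of the weight. Likewise, the weights of $K'$ are the $\rho'_{\chi,\tau'}$.
\item The irreducible quotients of $\ind_I^J\chi$ are the weights with character $\chi$, and its irreducible subrepresentations are the weights with character $\chi^s$. Its $I(1)$-invariants have as a basis the generator $v_0$ and the vector $\T v_0$ (respectively $\T'v_0$).
\item If $\rho_{\chi,-1}$ exists, then $\ind_I^K\chi=\rho_{\chi,0}\oplus\rho_{\chi,-1}$ and $\dim\rho_{\chi,0}=1$. The weight $\rho_{\chi,-1}$ is a twist of the Steinberg representation, and is injective over $K/K_1$. The same holds for $K'$.
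\item We have $K'/K_1'=\SL_2(\FF_q)H$, where $\SL_2(\FF_q)$ is generated by the elements $u(0,\varpi^{-1}\delta[x])$ and $u^-(0,\varpi\delta^{-1}[x])$ with $x\in\FF_q$. The restriction of $\rho'_{\chi,0}$ to $\SL_2(\FF_q)$ is the simple module $L(r)$ of some highest weight $0\leq r\leq q-2$.
\end{enumerate}

\section{Diagrams and Saturated Representations}

\subsection{Embedding Diagrams}
A \emph{diagram} $D=(D_0,D_0',D_1)$ consists of a $K$-representation $D_0$, a $K'$-representation $D_0'$, and an $I$-representation $D_1$ with $I$-equivariant injections into $D_0$ and $D_0'$. An \emph{embedding} of $D$ in a $G$-representation $V$ is a pair of equivariant injections $D_0\to V$ and $D_0'\to V$ which agree on $D_1$. We then call $D$ a subdiagram of $V$.

\begin{defn}
A representation $\Omega$ of $G$ is \emph{saturated} if it is admissible, it is injective over $I$, and $\Omega^{I(1)}$ is supersingular.
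\end{defn}

\begin{prop}\label{embed}
Let $D$ be a diagram with $D_0$ and $D_0'$ admissible. Assume that $M=D_1^{I(1)}$ is stable under $\T$ in $D_0$ and under $\T'$ in $D_0'$, and that the resulting Hecke module is supersingular. Then $D$ embeds in a saturated representation.
\end{prop}

\begin{proof}
For $J\in\{K,K',I\}$ let $C_J$ be the smooth induction of $\omega$ from $Z$ to $J$. It is injective, and each irreducible $\sigma$ occurs $\dim\sigma$ times in its socle. For $n\geq1$, the representations $C_K^{\,n(q+1)}$ and $C_{K'}^{\,n(q^3+1)}$ are isomorphic over $I$. For $\chi$ of trivial type, (W3) shows that the injective envelopes $\inj_K(\rho_{\chi,-1})$ and $\inj_{K'}(\rho'_{\chi,-1})$ have one-dimensional $I(1)$-invariants, so both restrict to $\inj_I(\chi)$. For each such $\chi$, remove $n(q^4-1)$ copies of these envelopes from the two sides. We obtain injective representations $\Omega_K$ and $\Omega_{K'}$, still isomorphic over $I$, whose socle multiplicities $m(\cdot)$ satisfy
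\begin{equation}\label{mult}
m(\rho_{\chi,0})=n(q+1)=m(\rho'_{\chi,-1}),\qquad m(\rho_{\chi,-1})=n(q^3+1)=m(\rho'_{\chi,0}).
\end{equation}
All multiplicities tend to infinity with $n$. We may therefore assume that $\Omega_K\supset D_0\oplus C_K$ and $\Omega_{K'}\supset D_0'\oplus C_{K'}$.

Put $X=\Omega_K^{I(1)}/M$ and $X'=\Omega_{K'}^{I(1)}/M$. These are isomorphic $H$-modules, carrying the operators $\T$ and $\T'$ respectively. We construct an $H$-isomorphism $X\cong X'$ for which the resulting Hecke module is supersingular. We treat each set $\{\chi,\chi^s\}$ separately.

Let $\chi$ be of trivial type. By (W3), the eigenvalue $\tau$ of the diagonalizable operator $\T$ on $(\Omega_K^{I(1)})_\chi$ has multiplicity $m(\rho_{\chi,\tau})$, and similarly for $\T'$. By \eqref{mult} and the supersingularity of $M$, the $\tau$-eigenspace of $\T$ in $X_\chi$ has the same dimension as the $(-1-\tau)$-eigenspace of $\T'$ in $X'_\chi$. We identify these spaces.

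Let $\chi$ be hybrid. We identify a $\T$-stable complete flag of $X_\chi$ with a $\T'$-stable complete flag of $X'_\chi$.

Let $\chi$ be regular, with $d=\dim X_\chi\geq d'=\dim X_{\chi^s}$. Since $\T^2=0$, the space $X_\chi\oplus X_{\chi^s}$ is a direct sum of $H$-stable lines killed by $\T$ and of planes $\langle x,\T x\rangle$ with $x$ in $X_\chi$ or $X_{\chi^s}$. At least one plane $\langle x_0,\T x_0\rangle$ has $x_0\in X_\chi$, because $C_K\supset\ind_I^K\chi$. List the basis vectors in the following order:
\begin{itemize}
\item $x_0$, then the pairs $x,\T x$ with $x\in X_{\chi^s}$, then $\T x_0$;
\item the other pairs $x,\T x$;
\item generators of the lines, alternating between $\chi$ and $\chi^s$ as long as possible.
\end{itemize}
The sequence of characters consists of $d'$ pairs $\chi,\chi^s$ followed by $d-d'$ copies of $\chi$, and $\T$ is strictly triangular in this basis. Do the same for $X'$, and identify the two ordered bases.

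In all three cases the composition factors are supersingular. Since $|H|$ is prime to $p$, our isomorphism lifts to an $H$-isomorphism $\Omega_K^{I(1)}\to\Omega_{K'}^{I(1)}$ which is the identity on $M$. Together with the identity of $D_1$, it defines an $I$-map $D_1+\Omega_K^{I(1)}\to\Omega_{K'}$. By injectivity this extends to an $I$-map $\Omega_K\to\Omega_{K'}$. The extension is bijective on $I(1)$-invariants, hence is an isomorphism. Gluing along it gives the required representation of $G$.
\end{proof}

\subsection{Twisting}
Let $\Omega$ be a representation of $G$ and let $J\in\{K,K'\}$. Let $\varepsilon\in\End_I(\Omega)$ be such that $\theta=1+\varepsilon$ is invertible. The \emph{$J$-twist by $\varepsilon$} is the action $*$ of $G$ given by $g*x=\theta^{-1}g\theta x$ for $g\in J$, and by $g*x=gx$ for $g$ in the other group.

Let $B\subset A$ be $I$-stable subspaces of $\Omega$, with $B$ stable under $J$. Put
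$$R_J(A,B)=\ker\big(\ind_I^J(A/B)\to\Omega/B\big).$$
If $\varepsilon(B)=0$, then $\varepsilon$ induces a $J$-map $\widetilde\varepsilon:\ind_I^J(A/B)\to\Omega$. Let $r=\sum g_i\otimes x_i\in R_J(A,B)$, with the $x_i$ chosen in $A$, and put $y=\sum g_ix_i\in B$. Then
\begin{equation}\label{twist}
\sum g_i*x_i=\theta^{-1}\sum g_i(x_i+\varepsilon x_i)=y+\theta^{-1}\widetilde\varepsilon(r).
\end{equation}
By Frobenius reciprocity, any $J$-map from a subrepresentation of $R_J(A,B)$ to an injective $J$-representation is induced by an $I$-map defined on $A/B$.

Now let $\Omega_1$ and $\Omega_2$ be saturated, and let $\varepsilon:\Omega_2\to\Omega_1$ be an $I$-map. View $\varepsilon$ as an endomorphism of $\Omega_1\oplus\Omega_2$ killing $\Omega_1$. The $J$-twist by $\varepsilon$ is an extension of $\Omega_2$ by $\Omega_1$ which splits over $I$, so it is saturated.

\begin{lemma}\label{extension}
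Let $\Omega_1,\Omega_2$ be saturated, let $B\subset A\subset\Omega_2$ be as above, and let $\phi:R\to\Omega_1$ be a $J$-map on a subrepresentation $R\subset R_J(A,B)$. Then there are a saturated $\Omega\supset\Omega_1$ and a linear injection $i:\Omega_2\to\Omega$ with the following properties: $i$ is equivariant for the group in $\{K,K'\}$ other than $J$, it is $J$-equivariant on $B$, and $\phi(R)\subset k[G]\,i(A)$.
\end{lemma}

\begin{proof}
Choose an $I$-map $A/B\to\Omega_1$ inducing $\phi$, and extend it to $\varepsilon:\Omega_2/B\to\Omega_1$. Let $\Omega$ be the $J$-twist of $\Omega_1\oplus\Omega_2$ by $\varepsilon$, and let $i(x)=(0,x)$. The last property follows from \eqref{twist}.
\end{proof}

\section{Linking Weights}\label{linking}

\begin{defn}
Let each of $P$ and $Q$ be a finite-dimensional representation of $K$ or $K'$. We write $P\Rightarrow Q$ if the following holds. For every saturated $\Omega_1$ and every equivariant map $Q\to\Omega_1$, there are a saturated $\Omega\supset\Omega_1$ and an equivariant map $P\to\Omega$ whose image generates a $G$-representation containing the image of $Q$.
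\end{defn}

This relation is transitive. By injectivity, $P\Rightarrow Q$ whenever $Q\subset P$. Our goal is to show that $\sigma\Rightarrow\sigma_1$ for any two weights.

Let $(\chi;\tau,\tau')$ be supersingular. By Proposition \ref{embed}, the diagram $(\rho_{\chi,\tau},\rho'_{\chi,\tau'},\chi)$ embeds in a saturated $\Omega_2$. Lemma \ref{extension}, with $A=\chi$ and $B=0$, gives
\begin{equation}\label{basic}
\rho_{\chi,\tau}\Rightarrow\ker(\ind_I^{K'}\chi\to\rho'_{\chi,\tau'}),\qquad \rho'_{\chi,\tau'}\Rightarrow\ker(\ind_I^K\chi\to\rho_{\chi,\tau}).
\end{equation}
Both kernels are nonzero by (W2). We say that the weights $\rho_{\chi,\tau}$ and $\rho'_{\chi^s,\tau'}$ have \emph{class} $\chi$.

\begin{lemma}\label{sameclass}
If $\sigma$ and $\sigma_1$ have the same class, then $\sigma\Rightarrow\sigma_1$.
\end{lemma}

\begin{proof}
If $\chi$ is regular, apply \eqref{basic} and (W2) to $(\chi;0,0)$ and $(\chi^s;0,0)$. If $\chi$ is hybrid, apply \eqref{basic}, (W2) and (W3) to $(\chi;0,0)$ and $(\chi;0,-1)$. This gives $\rho_{\chi,0}\Leftrightarrow\rho'_{\chi,\tau'}$ for both values of $\tau'$.

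If $\chi$ is of trivial type, \eqref{basic} and (W3) give $\rho_{\chi,\tau}\Leftrightarrow\rho'_{\chi,\tau}$ for both values of $\tau$. For a saturated $\Omega_1$, consider the following maps between subspaces of $(\Omega_1^{I(1)})_\chi$:
$$\T:\ker\T'\to\ker(\T+1),\qquad \T'+1:\ker(\T+1)\to\ker\T'.$$
They are injective, since $(\chi;0,0)$ and $(\chi;-1,-1)$ do not occur. Hence both are bijective. By (W3), the nonzero vectors of $\ker\T'$ and $\ker(\T+1)$ are exactly the invariant vectors of the copies of $\rho'_{\chi,0}$ and $\rho_{\chi,-1}$ in $\Omega_1$. Therefore $\rho'_{\chi,0}\Leftrightarrow\rho_{\chi,-1}$.
\end{proof}

\begin{lemma}\label{move}
For every $\chi$, there are weights $\sigma$ of class $\chi$ and $\sigma_1$ of class $\chi a^{-1}$ with $\sigma\Rightarrow\sigma_1$.
\end{lemma}

\begin{proof}
Let $P=\ker(\ind_I^K\chi^s\to\rho_{\chi^s,0})$. Choose $\tau'$ such that $(\chi^s;0,\tau')$ is supersingular, and put $\sigma=\rho'_{\chi^s,\tau'}$. Then $\sigma\Rightarrow P$ by \eqref{basic}. We now make $P$ part of a diagram.

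Let $v_0$ be the generator of $\ind_I^K\chi^s$. Let $x:I(1)\to\FF_{q^2}$ be the homomorphism $g\mapsto g_{12}\bmod\pp$. Put
$$v=\T v_0=\sum_{u\in I(1)/K_1}un_s^{-1}v_0,\qquad w=-\sum_{u\in I(1)/K_1}x(u)\,un_s^{-1}v_0.$$
Then $P^{I(1)}=kv$. The group $H$ acts on $v$ by $\chi$ and on $w$ by $\chi a^{-1}$, and $gw=w+x(g)v$ for $g\in I(1)$. The image of $w$ in $\rho_{\chi^s,0}$ is thus $I(1)$-invariant. However, $\chi a^{-1}\neq\chi^s$, because $\chi$ and $\chi^s$ agree on the elements $\diag(1,c,1)$ and $a$ is nontrivial on them. So this image is zero, and $D_1=\langle v,w\rangle$ is an $I$-subrepresentation of $P$.

The group $K'$ stabilizes the lattice $\mathcal{L}=\pp^{-1}e_1\oplus\oo_Ee_2\oplus\oo_Ee_3$ in $E^3$. Twist $\mathcal{L}/\varpi\mathcal{L}$ by the character $g\mapsto g_{22}^{-1}$, and extend scalars to $k$ along the \emph{conjugate} embedding of $\FF_{q^2}$. Call the result $W$. Then $K'$ fixes $e_2\in W$, and $W/ke_2$ is the standard representation $L(1)$ of $\SL_2(\FF_q)$. The group $H$ acts on $e_3$ by $a^{-1}$, and $ge_3=e_3-x(g)e_2$ for $g\in I(1)$. Let $v'$ span the invariants of $\rho'_{\chi,0}$. It follows that
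$$v\mapsto v'\otimes e_2,\qquad w\mapsto-v'\otimes e_3$$
defines an $I$-embedding of $D_1$ in $P'=\rho'_{\chi,0}\otimes W$.

In the diagram $(P,P',D_1)$ we have $D_1^{I(1)}=kv$ and $\T'v=0$. Moreover $\T v=-v$ if $\chi$ is of trivial type, and $\T v=0$ otherwise. This module is supersingular, so the diagram embeds in a saturated $\Omega_2$.

Put $B=\rho'_{\chi,0}\otimes e_2$ and $A=B+kw$. The image of $\ind_I^{K'}(A/B)$ in $\Omega_2/B$ is the $\SL_2(\FF_q)$-span of $v'\otimes e_3$ in $L(r)\otimes L(1)$, where $r\leq q-2$ by (W4). For the algebraic group $\SL_2$, this is a lowest weight vector of weight $-(r+1)$. It generates a quotient of a Weyl module of dimension $r+2\leq q$. Since $\ind_I^{K'}(A/B)=\ind_I^{K'}(\chi a^{-1})$ has dimension $q+1$, the kernel $R_{K'}(A,B)$ contains a weight $\sigma_1$. By (W2), it has class $\chi a^{-1}$.

Apply Lemma \ref{extension} with $J=K'$ and $R=\sigma_1$. The map $i$ is $K$-equivariant on $P$, and $i(A)\subset k[K']\,i(v)+k\,i(w)\subset k[G]\,i(P)$. Hence $P\Rightarrow\sigma_1$.
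\end{proof}

\begin{prop}\label{linked}
Every saturated $\Omega_0$ is contained in a saturated $\Omega$ with the following property: for each weight $\sigma$, the $G$-representation generated by all the copies of $\sigma$ in $\Omega$ contains $\Omega_0^{I(1)}$.
\end{prop}

\begin{proof}
Let $w\in(\Omega_0^{I(1)})_\chi$. Choose a supersingular $(\chi;\tau,\tau')$, and a saturated $\Omega_2$ containing the diagram $(\rho_{\chi,\tau},\rho'_{\chi,\tau'},kv)$. Choose an $I$-map $\varepsilon:\Omega_2\to\Omega_0$ with $\varepsilon(v)=w$. In the $K'$-twist of $\Omega_0\oplus\Omega_2$ by $\varepsilon$, the vector $(0,v)$ generates a weight of $K$ and $(-w,v)$ generates a weight of $K'$. Their difference is $w$. Repeating this for a basis of eigenvectors, we find a saturated $\Omega_1\supset\Omega_0$ in which finitely many weights generate a representation containing $\Omega_0^{I(1)}$.

The classes form a single coset of the cyclic group generated by $a$. So Lemmas \ref{sameclass} and \ref{move} give $\sigma\Rightarrow\sigma_1$ for all weights $\sigma$ and $\sigma_1$. There are finitely many $\sigma$, and finitely many further enlargements of $\Omega_1$ finish the proof.
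\end{proof}

\section{Relations in Admissible Representations}\label{relations}

Let $\Omega$ be saturated, and let $A_0$ be a nonzero $I$-stable subspace of $\Omega^{I(1)}$. Put $J_n=K$ for even $n$ and $J_n=K'$ for odd $n$, and define $A_{n+1}=k[J_n]A_n$. These spaces are finite-dimensional, and their union is $k[G]A_0$. For $n\geq2$ the space $A_{n-1}$ is $J_n$-stable, and we put
$$L_n=A_n/A_{n-1},\qquad R_n=R_{J_n}(A_n,A_{n-1})=\ker\big(\ind_I^{J_n}L_n\twoheadrightarrow A_{n+1}/A_{n-1}\big).$$

\begin{thm}\label{infrel}
We have $R_n\neq0$ for infinitely many $n$.
\end{thm}

We need two lemmas. Let $N_0=U\cap K$ and $N_j=t^jN_0t^{-j}$, so that $[N_0:N_j]=q^{4j}$. For $v\in\Omega^{N_0}$ put $Sv=\sum_{u\in N_0/N_1}utv$.

\begin{lemma}\label{nilp}
The operator $S$ is locally nilpotent on $\Omega^{N_0}$.
\end{lemma}

\begin{proof}
Let $T_1$ be the group of diagonal matrices in $I(1)$. For $r\geq1$ put $Q_r=N_0K_r$ and $Q_r^+=N_0T_1K_r$, so that $Q_1^+=I(1)$. Let $(Q',Q)$ be $(Q_r,Q_r)$ or $(Q_{r+1}^+,Q_r^+)$. The Iwahori decomposition and the inclusion $t^{-1}(U^-\cap K_r)t\subset K_{r+1}$ show that $N_0/N_1\to Q/(Q\cap tQ't^{-1})$ is bijective. Hence $S$ maps $\Omega^{Q'}$ to $\Omega^Q$.

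Every vector of $\Omega^{N_0}$ lies in one of the finite-dimensional spaces $\Omega^{Q_r}$. Suppose that $X=\bigcap_mS^m\Omega^{Q_r}$ is nonzero. The group $T_1$ normalizes $Q_r$ and commutes with $S$. So $X^{T_1}\neq0$, the operator $S$ is invertible on $X^{T_1}$, and $X^{T_1}=S^{r-1}X^{T_1}\subset\Omega^{I(1)}$. On $\Omega^{I(1)}$ we have $S=\T\T'h$ for some $h\in H$. This operator kills every supersingular composition factor, so it is nilpotent. This is a contradiction.
\end{proof}

\begin{lemma}\label{comm}
Let $Y$ be a smooth representation of the additive group $\oo_E$ with $\dim Y^{\oo_E}<\infty$. Let $m\geq1$, and let $Y'$ be the induction of $Y$ from $\varpi^m\oo_E$ to $\oo_E$, where $\varpi^mx$ acts on $Y$ as $x$ does. Suppose that there is an equivariant map $\psi:Y'\to Y$ whose kernel is finite-dimensional and contains $(Y')^{\oo_E}$. Then $Y$ is finite-dimensional.
\end{lemma}

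\begin{proof}
Assume first that $F$ has characteristic $p$. The quotient $Y'/(Y')^{\oo_E}$ maps to $Y$ with finite-dimensional kernel. So the preimage $Y_2\subset Y'$ of its invariants is finite-dimensional. Choose a finite subgroup $\Delta\subset\oo_E$ with the same image in $\GL(Y_2)$ as $\oo_E$. Then $(Y')^\Delta/(Y')^{\oo_E}$ has no nonzero $\oo_E$-invariants, so it is zero. Thus $\dim Y'\leq|\Delta|\dim(Y')^{\oo_E}<\infty$.

Assume now that $F$ has characteristic $0$ and that $\dim Y=\infty$. The ring $\Lambda=k[[\oo_E]]$ is $k[[X_1,\dots,X_d]]$, with $d=[E:\Qp]\geq2$. Let $\mm$ be its maximal ideal. The dual $\mathcal{M}$ of $Y$ is a finitely generated $\Lambda$-module.

The finite numbers $d_j=\dim Y^{\varpi^{jm}\oo_E}$ tend to infinity, and $d_{j+1}\geq q^{2m}d_j-\dim\ker\psi$. Hence $d_j\geq c\,q^{2mj}$ for some $c>0$ and all large $j$. It follows that
$$\dim\mathcal{M}/(X_1^{p^i},\dots,X_d^{p^i})\mathcal{M}\geq c\,p^{id}$$
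for infinitely many $i$. For a torsion module the left side is $O(p^{i(d-1)})$, as one sees from the leading monomial of an annihilating element. So $\mathcal{M}$ has rank $r\geq1$.

Let $\varphi:\Lambda\to\Lambda$ be the finite flat local map induced by multiplication by $\varpi^m$. The dual of $\psi$ is a map $\mathcal{M}\to\varphi^*\mathcal{M}$, with cokernel of finite length and image in $\mm\varphi^*\mathcal{M}$. The quotient of $\bigwedge^r\mathcal{M}$ by its torsion is isomorphic to a nonzero ideal $\mathfrak{a}$. As $\Lambda$ is factorial, we may assume that $\mathfrak{a}$ lies in no prime of height one. The same then holds for $\varphi^*\mathfrak{a}=\varphi(\mathfrak{a})\Lambda$, because $\varphi$ is finite.

We obtain a map $\mathfrak{a}\to\varphi(\mathfrak{a})\Lambda$ with image in $\mm\varphi(\mathfrak{a})\Lambda$. Since $d\geq2$, it is surjective at every prime of height one. It is multiplication by an element of the fraction field which is a unit at all these primes, hence a unit of $\Lambda$. Therefore $\mathfrak{a}\subset\mm\varphi(\mathfrak{a})\Lambda$. By induction $\mathfrak{a}\subset\mm^l$ for all $l$, which is absurd.
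\end{proof}

\begin{proof}[Proof of Theorem \ref{infrel}]
First, $L_n\neq0$ for all $n\geq2$. Otherwise $A_n$ would be a finite-dimensional representation of $G$. Its kernel, being open and normal, would contain $U$ and $U^-$, and hence the group $\mathrm{SU}(2,1)$ which they generate. An $H$-eigenvector in $A_0$ would then span a module $(\chi;0,0)$ with $\chi$ of trivial type, and this module is not supersingular.

Suppose that $R_l=0$ for all $l\geq n$, where $n\geq3$ is odd. For a representation $V$ of $N_0$ put $\Phi^jV=k[N_0]\otimes_{k[N_j]}t^jV$. If $V\subset\Omega$, let $\psi^j:\Phi^jV\to\Omega$ be the natural map.

For $l\geq n$ we have $A_{l+1}/A_{l-1}=\ind_I^{J_l}L_l$. By the Bruhat decomposition,
$$L_{l+1}=\bigoplus_{u\in N_0/(N_0\cap K_1)}usL_l\quad(l\text{ even}),\qquad L_{l+1}=\bigoplus_{x\in\FF_q}u^-(0,\varpi\delta[x])s'L_l\quad(l\text{ odd}).$$
Since $t=ss'$, these combine to give $L_{l+2}=\bigoplus_{u\in N_0/N_1}utL_l$ for odd $l$. Thus $\psi^j$ induces an isomorphism $\Phi^jL_n\cong L_{n+2j}$.

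Put $\BB_j=\sum_{i\leq j}k[N_0]t^iA_n\subset A_{n+2j}$, and let $\BB=\bigcup_j\BB_j$. Since $tA_{n-1}\subset A_n$, for $j\geq1$ the last isomorphism factors as
$$\Phi^jL_n\twoheadrightarrow\BB_j/\BB_{j-1}\to L_{n+2j}.$$
Hence $\BB_j/\BB_{j-1}\cong\Phi^jL_n$. This has two consequences.
\begin{enumerate}[(i)]
\item For each $m$, the kernel of $\psi^m:\Phi^m\BB\to\BB$ lies in $\Phi^m\BB_0$, so it is finite-dimensional.
\item The graded space $\bigoplus_{j\geq1}\BB_j^{N_0}/\BB_{j-1}^{N_0}$ is a $k[S]$-submodule of $\bigoplus_{j\geq1}(\Phi^jL_n)^{N_0}\cong k[S]\otimes L_n^{N_0}$. So $\BB^{N_0}$ is finitely generated over $k[S]$.
\end{enumerate}
By (ii) and Lemma \ref{nilp}, the space $\BB^{N_0}$ is finite-dimensional and is killed by some $S^m$. Under the identification $(\Phi^m\BB)^{N_0}\cong\BB^{N_0}$, the map $\psi^m$ becomes $S^m$. So $\psi^m$ kills $(\Phi^m\BB)^{N_0}$.

Let $N_j^c=\{u(0,y)\in N_j\}$, which is central in $U$. We have $N_0/N_0^c\cong\oo_E$, and the image of $N_m$ in this quotient is $\varpi^m\oo_E$. Put $Y=\BB^{N_0^c}$. Then $(\Phi^m\BB)^{N_0^c}$ is the representation $Y'$ of Lemma \ref{comm}, and $\psi^m$ satisfies the hypotheses of that lemma. So $\dim Y<\infty$.

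Choose $j_0$ such that $N_{j_0}^c$ fixes $A_n$. Then $N_{j+j_0}^c$ fixes $\BB_j$, and it has index $q^{2(j+j_0)}$ in $N_0^c$. We conclude that
$$q^{4j}\leq\dim\BB_j\leq q^{2(j+j_0)}\dim Y$$
for all $j\geq1$, which is impossible.
\end{proof}

\section{Supersingular Representations}

\subsection{Perturbing the Action}
Let $\Omega$ be saturated. Let $\XX$ be the set of all actions of $G$ on the vector space $\Omega$ which restrict to the given action of $I$. For $\alpha\in\XX$ and a finite-dimensional subspace $C\subset\Omega$, let $\XX(\alpha,C)$ be the set of actions which agree with $\alpha$ on $(K\cup K')\times C$. These sets form a basis for a topology on $\XX$.

An exhaustion of $\Omega$ by a sequence of finite-dimensional subspaces gives a metric for this topology. It is complete, since a pointwise limit of actions of $K$ and $K'$ agreeing on $I$ is again such a pair. For $\xi\in k[G]$ and $v\in\Omega$, the vector $\xi v$ is a locally constant function of the action.

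Let $C_0=\Omega^{K_1}+\Omega^{K_1'}$, and let $\XX_0$ be the set of actions which agree with the given one on $(K\cup K')\times C_0$. All of them have the same $K$-socle, the same $K'$-socle and the same Hecke module. In particular, they are all saturated.

Fix $\alpha\in\XX_0$ and a space $A_0$ as in Section \ref{relations}, and form $A_n$ and $R_n$ using $\alpha$. Each action $\beta$ gives an evaluation map $\ev_\beta:k[G]\otimes_kA_0\to\Omega$. Put $\mathcal{F}_0=k[I]\otimes A_0$ and $\mathcal{F}_{n+1}=k[J_n]\mathcal{F}_n$, so that $\ev_\alpha(\mathcal{F}_n)=A_n$. A \emph{lift} of $r\in R_n$ is an element
$$\widetilde{r}=\sum g_i\widetilde{x}_i-\widetilde{y},\qquad g_i\in J_n,\quad\widetilde{x}_i\in\mathcal{F}_n,\quad\widetilde{y}\in\mathcal{F}_{n-1},$$
such that $r=\sum g_i\otimes\ev_\alpha(\widetilde{x}_i)$ and $\ev_\alpha(\widetilde{r})=0$. Every $r\in R_n$ has a lift.

\begin{prop}\label{perturb}
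Let $\UU$ be a neighborhood of $\alpha$. There is an $n$ with $R_n\neq0$ and with the following property. For every subrepresentation $R\subset R_n$ and every $J_n$-map $\phi:R\to\soc_{J_n}\Omega$, there is $\beta\in\UU$ such that $\ev_\beta(\widetilde{r})=\phi(r)$ for all $r\in R$ and all lifts $\widetilde{r}$.
\end{prop}

\begin{proof}
Choose $C\supset C_0$ with $\XX(\alpha,C)\subset\UU$, and put $C^+=k[K]C+k[K']C$. By Theorem \ref{infrel}, there is $n\geq2$ with $R_n\neq0$ and $C^+\cap k[G]A_0\subset A_{n-1}$. Then $L_n$ injects into $\Omega/(A_{n-1}+C^+)$. By injectivity there is $\varepsilon\in\End_I(\Omega)$ which kills $A_{n-1}+C^+$ and satisfies $\widetilde\varepsilon|_R=\phi$.

The map $\theta=1+\varepsilon$ is injective, because it is the identity on $\Omega^{I(1)}$. It is bijective, because it preserves the finite-dimensional spaces $\Omega^{K_r}$. Let $\beta$ be the $J_n$-twist of $\alpha$ by $\varepsilon$. It lies in $\XX(\alpha,C)$.

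We have $\ev_\beta=\ev_\alpha$ on $\mathcal{F}_l$ for all $l\leq n$, by induction on $l$. Indeed, if $l<n$ and $J_l=J_n$, then $l\leq n-2$, and $\theta$ is the identity on $A_{l+1}\supset A_l$. Now \eqref{twist} gives $\ev_\beta(\widetilde{r})=\theta^{-1}\phi(r)=\phi(r)$.
\end{proof}

\subsection{Construction of Irreducible Representations}

\begin{thm}\label{main}
Let $\Omega_0\neq0$ be saturated and put $X=\Omega_0^{I(1)}$. Let $D$ be a finite-dimensional subdiagram of $k[G]X$. Then there are $2^{\aleph_0}$ absolutely irreducible admissible supersingular representations $\pi$, pairwise nonisomorphic over $\Fpb$, such that $D$ embeds in $\pi$ and the Hecke module $X$ embeds in $\pi^{I(1)}$.
\end{thm}

\begin{proof}
Take $\Omega\supset\Omega_0$ as in Proposition \ref{linked}. In particular, every weight occurs in $\Omega$. There is an open neighborhood $\XX_1\subset\XX_0$ of the given action such that, for all actions in $\XX_1$:
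\begin{itemize}
\item the copies of any one weight generate a representation containing $X$;
\item $D$ is a subdiagram of $k[G]X$.
\end{itemize}
Indeed, these conditions only involve finitely many equations $\xi v=v'$ and the action of $K\cup K'$ on a finite-dimensional space. We now prove three claims.

\smallskip
(a) \emph{Let $v\in\Omega^{I(1)}$ be a nonzero $H$-eigenvector. The actions with $X\subset k[G]v$ form a dense open subset of $\XX_1$.}

Openness is clear. Let $\UU\subset\XX_1$ be nonempty and open, and let $\Sigma=\soc_K\Omega+\soc_{K'}\Omega$. Choose $\alpha\in\UU$ for which $\Sigma_\alpha=\Sigma\cap k[G]v$ has maximal dimension. After shrinking $\UU$ around $\alpha$, we have $\Sigma_\beta\supset\Sigma_\alpha$ for all $\beta\in\UU$, and hence $\Sigma_\beta=\Sigma_\alpha$. Apply Proposition \ref{perturb} with $A_0=kv$, and let $\sigma\subset R_n$ be a weight. Every copy of $\sigma$ in $\Omega$ lies in $\Sigma_\beta$ for some $\beta\in\UU$, and so lies in $\Sigma_\alpha$. Therefore $X\subset k[G]v$ for the action $\alpha$.

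\smallskip
(b) \emph{Let $A_0\subset\Omega^{I(1)}$ be nonzero and $I$-stable, and let $\eta\in\End_k(A_0)$ have no eigenvalue in $k$. The actions $\alpha$ for which $\ker\ev_\alpha$ is not stable under $1\otimes\eta$ form a dense open subset of $\XX_1$.}

Again openness is clear. Suppose that $\ker\ev_\alpha$ is stable. Then $\eta$ extends to a $G$-endomorphism of $k[G]A_0$. It acts on each $R_n$, where $\eta-\lambda$ is invertible for all $\lambda\in k$. Given a neighborhood of $\alpha$, take $n$ as in Proposition \ref{perturb}, and let $\sigma\subset R_n$ be a weight. Since $\End(\sigma)=k$, the weight $\eta\sigma\cong\sigma$ is different from $\sigma$. Choose $\phi$ on $\sigma\oplus\eta\sigma$ to be zero on $\sigma$ and injective on $\eta\sigma$. If $\widetilde{r}$ lifts a nonzero $r\in\sigma$, then $(1\otimes\eta)\widetilde{r}$ lifts $\eta r$. For the resulting action $\beta$, the map $\ev_\beta$ kills the first of these elements but not the second.

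\smallskip
(c) \emph{Fix a nonzero $H$-eigenvector $v_0\in X$. For every nonempty open $\UU\subset\XX_1$, there is $\xi\in k[G]$ such that $\xi v_0$ is zero for some action in $\UU$ and nonzero for another.}

This is Proposition \ref{perturb} with $A_0=kv_0$, a weight $R\subset R_n$, and $\phi\neq0$.

\smallskip
Since $k$ is countable, (a) and (b) give countably many dense open sets $\mathcal{O}_1,\mathcal{O}_2,\dots$. Let $\alpha$ lie in all of them, and let $\pi_\alpha=k[G]X$. Every nonzero subrepresentation of $\Omega$ contains an $H$-eigenvector in $\Omega^{I(1)}$, and hence contains $X$ by (a). So $\pi_\alpha$ is irreducible. A nonscalar endomorphism of $\pi_\alpha$ would have no eigenvalue in $k$ on $A_0=\pi_\alpha^{I(1)}$, which (b) excludes. So $\pi_\alpha$ is absolutely irreducible. It is admissible and has supersingular invariants, being a subrepresentation of $\Omega$. It is therefore supersingular, and it contains $X$ and $D$.

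It remains to count. Using (c), we construct inductively nonempty open and closed sets $\UU_w\subset\XX_1$ and elements $\xi_w\in k[G]$, indexed by finite binary words $w$, such that:
\begin{itemize}
\item $\UU_w$ has diameter at most $2^{-|w|}$, and lies in $\mathcal{O}_1\cap\dots\cap\mathcal{O}_{|w|}$;
\item $\UU_{w0}$ and $\UU_{w1}$ lie in $\UU_w$, with $\xi_wv_0=0$ on $\UU_{w0}$ and $\xi_wv_0\neq0$ on $\UU_{w1}$.
\end{itemize}
By completeness, each infinite word determines an action $\alpha\in\bigcap_i\mathcal{O}_i$. Distinct words give distinct annihilators of $v_0\in\pi_\alpha$ in $k[G]$. An irreducible $\Fpb$-representation is a quotient of the countable set $\Fpb[G/I(1)]$, so it accounts for only countably many annihilators. Hence the $\pi_\alpha\otimes_k\Fpb$ fall into $2^{\aleph_0}$ isomorphism classes.
\end{proof}

\begin{cor}\label{heckecor}
Let $M$ be a nonzero finite-dimensional supersingular Hecke module over $k$ with a central character. Then $M$ embeds in the $I(1)$-invariants of $2^{\aleph_0}$ absolutely irreducible admissible supersingular $k$-representations, pairwise nonisomorphic over $\Fpb$.
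\end{cor}

\begin{proof}
As a module for $H$ and $\T$, the space $M$ is a direct sum of lines and of planes $\langle x,\T x\rangle$, where $x$ is an $H$-eigenvector with $\T^2x=0$. By (W1) and (W2), it is the space of invariants of a direct sum $D_0$ of weights and of representations $\ind_I^K\chi$. Construct $D_0'$ in the same way. Proposition \ref{embed} embeds $(D_0,D_0',M)$ in a saturated $\Omega_0$, and Theorem \ref{main} applies.
\end{proof}

\begin{cor}\label{approxcor}
Let $V\neq0$ be an admissible $k$-representation of $G$ with a central character, such that $V^{I(1)}$ is supersingular and generates $V$. Then every finite-dimensional subdiagram of $V$ embeds in $2^{\aleph_0}$ absolutely irreducible admissible supersingular representations, pairwise nonisomorphic over $\Fpb$.
\end{cor}

\begin{proof}
Apply Proposition \ref{embed} to $(V,V,V)$, and then apply Theorem \ref{main}.
\end{proof}

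\begin{remark}
The number $2^{\aleph_0}$ is exact, since every irreducible $\Fpb$-representation is a quotient of the countable set $\Fpb[G/I(1)]$. The module $\pi^{I(1)}$ is in general larger than $M$, and we do not determine it.
\end{remark}

\section{Some Remarks}\label{remarks}

\subsection{The Socle when $q\neq p$}
We now take $k=\Fpb$. The Steinberg weight $\rho_{1,-1}$ is the $K$-socle prescribed in \cite{KX15} for the module $(1;-1,0)$, which is denoted there by $M_{1,(\emptyset,S')}$.

\begin{thm}\label{socle}
Assume that $p$ is odd, that $F/\Qp$ is unramified, and that $q\neq p$. Let $\pi$ be a smooth representation of $G$ with $\soc_K\pi\cong\rho_{1,-1}$. Then $\pi^{I(1)}\cong(1;-1,-1)$, which is not supersingular.
\end{thm}

\begin{proof}
The Steinberg weight is injective over $K/K_1$. So $\pi^{K_1}=\rho_{1,-1}$, and $\pi^{I(1)}$ is a line $kv$. Suppose that $\T'v=0$. Then $K'$ fixes $v$ by (W3). We take $\varpi=p$.

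We first show that $\pi^{K_1'}=kv$. If not, $\pi^{K_1'}$ contains an extension of a simple $\SL_2(\FF_q)$-module $L$ by $kv$. It is nonsplit, because the invariants of $\mathbb{U}'=I(1)/K_1'$ in $\pi^{K_1'}$ are reduced to $kv$. For $p$ odd and $f\geq2$, the only simple $\SL_2(\FF_q)$-modules having a nonsplit extension with the trivial module are the Frobenius twists of $L(2p-2)$ (\cite{AJL83}, Corollary 4.5).

Parametrize the torus of $\SL_2(\FF_q)$ by $b\in\FF_q^\times$, acting on $\mathbb{U}'\cong\FF_q$ by $b^2$. It acts on $L^{\mathbb{U}'}$ by $b^{(2p-2)p^i}$ for some $i$. Lift a generator of $L^{\mathbb{U}'}$ to an eigenvector $y$. The map $u\mapsto(u-1)y$ is a nonzero additive map $\mathbb{U}'\to kv$, so the character of $y$ is $b^{-2p^l}$ for some $l$. Hence $(q-1)/2$ divides $p-1+p^l$ for some $0\leq l<f$. For $q>9$ this is impossible, because $p-1+q/p<(q-1)/2$. For $q=9$ it is impossible, because $4$ divides neither $3$ nor $5$. So $\pi^{K_1'}=kv$.

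Next, consider the standard three-dimensional representation of $I/K_1$, twisted by $g\mapsto g_{11}^{-1}$. Its socle is the trivial line, so it embeds in the injective $I/K_1$-representation $\rho_{1,-1}$. This gives vectors $e_2,e_3\in\pi$ such that $\diag(1,c,1)e_2=ce_2$ and
$$(g-1)e_2=g_{12}v,\qquad(g-1)e_3=g_{23}e_2+g_{13}v\qquad\text{for }g\in I(1),$$
where matrix entries are read modulo $p$.

For $x\in\FF_q$ put $z(x)=u(0,\delta[x]/p)\in K'$, and define $Y_i=\sum_{x\in\FF_q^\times}x^{-i}z(x)$. Let $j=q/p$, so that $3\leq j<q-1$. The elements $z(x)$ commute, and $z(x)^p=u(0,\delta[x])$. Therefore
\begin{equation}\label{carry}
Y_j^{\,p}e_3=\sum_{x\in\FF_q^\times}x^{-1}(e_3+\delta xv)=-\delta v\neq0.
\end{equation}

Let $g\in K_1'$, and put $g^x=z(x)^{-1}gz(x)\in K_1'$. With $\lambda=\delta[x]/p$ we have
$$g^x_{12}=g_{12}-\lambda g_{32},\qquad g^x_{23}=g_{23}+\lambda g_{21},\qquad g^x_{13}=g_{13}+\lambda(g_{11}-g_{33})-\lambda^2g_{31}.$$
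Modulo $p$, these are polynomials in $x$ of degrees at most $1$, $1$ and $2$.

Since $(g-1)z(x)e_2=g^x_{12}v$, the vector $Y_ie_2$ is fixed by $K_1'$ for $2\leq i<q-1$. It therefore lies in $kv$. But $\diag(1,c,1)$ commutes with $Y_i$, so it acts on $Y_ie_2$ by $c$, whereas it fixes $v$. Hence $Y_ie_2=0$. Now
$$(g-1)Y_je_3=\sum_{x\in\FF_q^\times}x^{-j}\big(g^x_{23}\,z(x)e_2+g^x_{13}\,v\big)$$
is a linear combination of $Y_je_2$, $Y_{j-1}e_2$ and the vectors $\sum_xx^{l-j}v$ with $l\in\{0,1,2\}$. All of these vanish. So $Y_je_3\in\pi^{K_1'}=kv$. As $Y_jv=0$, this contradicts \eqref{carry}.
\end{proof}

\subsection{Comparison with $\SL_2(F)$}
The analog of Corollary \ref{heckecor} is false for $\SL_2(\Qp)$, which has only $p$ supersingular representations (see \cite{KX15}, Section 8.2). For that group, the role of $\oo_E$ in Lemma \ref{comm} is played by $\mathbb{Z}_p$, and the lemma fails when $d=1$. For $\mathrm{U}(2,1)$ we have $d=[E:\Qp]\geq2$ even when $F=\Qp$, which is why no field has to be excluded.

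\end{document}
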